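\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{An elementary proof of the stable limit laws\\ for the parabolic Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a self-contained proof of the stable limit theorem of G\"artner and Schnitzler for sums of the solution to the parabolic Anderson model over growing boxes. The tail of a block sum is found by conditioning on everything except one Gamma variable. The same argument covers double-exponential, heavier and lighter tails. The original statement needs two amendments: a regularity condition in the two boundary cases, and a different truncation level for $\alpha=1$. We show that it is false without them.
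\end{abstract}

\section{Introduction}
\subsection{The problem}
Let $\xi=\{\xi(x),x\in\Z^d\}$ be a real i.i.d.\ field with law $\PP$ and expectation $\av\cdot$. We suppose that $\xi(0)$ is unbounded above and that $\av{e^{t\xi(0)}}<\infty$ for all $t>0$. The parabolic Anderson model with homogeneous initial condition is
\[
\partial_tu=\kappa\Delta u+\xi u,\qquad u(0,\cdot)\equiv1,
\]
where $\kappa>0$ and $\Delta f(x)=\sum_{|y-x|_1=1}[f(y)-f(x)]$. Its solution is given by the Feynman--Kac formula \cite{GM90}
\[
u(t,x)=\E_x\exp\Big\{\int_0^t\xi(X_\tau)\,d\tau\Big\},
\]
where $X$ is the random walk with generator $\kappa\Delta$.

Consider the average of $u(t,\cdot)$ over $Q_L=[-L,L]^d\cap\Z^d$. For fixed $L$ it shows quenched behaviour, and for very large $L$ it is close to the annealed value $\av{u(t,0)}$. In between, a few peaks govern its fluctuations and stable laws appear. For $\kappa=0$ this was shown in \cite{BABM05}. For $\kappa>0$, a law of large numbers and a central limit theorem are in \cite{BAMR07}, and G\"artner and Schnitzler \cite{GS15} stated stable limit laws for a wide class of potentials.

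The difficulty is to find the tail of the sum of $u$ over a block up to a factor $1+o(1)$. This requires its exponential growth rate up to $o(1/t)$. In \cite{GS15} the tail is deduced from the asymptotics of the principal eigenvalue in \cite{GM98}, whose error is random and only $o(1)$, so a gap remains. Ben Arous, Molchanov and Ram\'\i rez \cite{BAMR19} noted a problem with the normalisation and proved stable limits for Weibull tails by rank-one perturbation theory. Kim, Kim and Yi \cite{KKY26}, who treat white noise on the line, list this as the only established lattice case. For double-exponential tails, Biskup and K\"onig \cite{BK16} proved that the top eigenvalues are in the Gumbel class.

Our proof needs no eigenvalue expansion, no moment asymptotics and no optimal shape of the potential. We write $\xi$ as a function of exponential variables and vary their total excess $S$ over a threshold. Given everything else, $S$ has a Gamma law and the block sum is increasing in $S$, so the tail becomes a one-dimensional question. The idea of moving only the high values of the potential is taken from \cite{BK16}. The use of independent blocks follows \cite{BAMR07,GS15,BAMR19}.

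\subsection{Main results}
Let $\varphi(x)=-\log\PP(\xi(0)>x)$ and $\psi(\sigma)=\min\{x:\varphi(x)\ge\sigma\}$, and let $h_t$ maximise $tx-\varphi(x)$ over $x>0$. Throughout, \emph{$\varphi$ is continuous, and ultimately convex and $C^1$}; \cite{GS15} asks for $C^2$. Then $\psi$ is ultimately concave, and we put $g(\sigma)=\sigma\psi'(\sigma)$.

\medskip\noindent
\underline{Assumption F}: For some $\rho\in[0,\infty]$ and all $c\in(0,1)$, $\psi(c\sigma)-\psi(\sigma)\to\rho\log c$ as $\sigma\to\infty$.

\medskip\noindent
By concavity, $(1-c)g(\sigma)\le\psi(\sigma)-\psi(c\sigma)\le(c^{-1}-1)g(c\sigma)$. So Assumption F says that $g(\sigma)\to\rho$, and the next condition is \emph{automatic when $0<\rho<\infty$}.

\medskip\noindent
\underline{Assumption R}: As $\sigma\to\infty$, we have $g(\sigma')\sim g(\sigma)$ whenever $\sigma'\sim\sigma$ (if $\rho=\infty$), or whenever $\log\sigma'\sim\log\sigma$ (if $\rho<\infty$).

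\medskip\noindent
For finite $D\subset\Z^d$, let $\lambda_D(V)$ be the top eigenvalue of $\kappa\Delta+V$ in $D$ with zero boundary condition. The constant $\chi$ of \cite{GM98} equals $2d\kappa$ if $\rho=\infty$. Otherwise (cf.\ \cite{BK16})
\[
\chi=-\sup\{\lambda_D(\rho\log p):\ D\text{ finite},\ p\text{ a positive probability vector on }D\}<2d\kappa .
\]
Let $c_\alpha(y)$ be $0$, $y\one_{y\le1}$ or $y$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. The stable law $\mathcal F_\alpha$ has characteristic function $\phi_\alpha$, where
\[
\log\phi_\alpha(\theta)=\int_0^\infty\big(e^{i\theta y}-1-i\theta c_\alpha(y)\big)\,\alpha y^{-\alpha-1}\,dy .
\]
This equals $-\Gamma(1-\alpha)|\theta|^\alpha e^{-i\pi\alpha\operatorname{sign}(\theta)/2}$ for $\alpha\ne1$, and $i\theta(1-\gamma_{\rm Euler})-\frac\pi2|\theta|-i\theta\log|\theta|$ for $\alpha=1$.

\begin{theorem}[Stable limit laws]\label{main}
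Let Assumptions F and R hold, let $\alpha\in(0,2)$, and let $|Q_{L_\alpha(t)}|\asymp\exp\{\varphi(h_{\alpha t})\}$. Then there is $B_\alpha(t)=\exp\{t(h_{\alpha t}-\chi+o(1))\}$ such that
\[
\sum_{x\in Q_{L_\alpha(t)}}\frac{u(t,x)-A(t)}{B_\alpha(t)}\ \overset{t\to\infty}{\Longrightarrow}\ \mathcal F_\alpha,
\qquad
A(t)=\begin{cases}0,&\alpha<1,\\ \av{u(t,0)\one_{u(t,0)\le B^*(t)}},&\alpha=1,\\ \av{u(t,0)},&\alpha>1.\end{cases}
\]
Here $B^*(t)=B_1(t)$ if $\rho=\infty$, and $B^*(t)=B_1(t)e^{o(t)}$ is suitably chosen if $\rho<\infty$.
\end{theorem}

This is \cite[Theorem 1]{GS15} with two amendments. We add Assumption R for $\rho\in\{0,\infty\}$, and for $\rho<\infty$ we let the truncation level $B^*$ have its own error term. Without either amendment the statement is false.

\begin{theorem}[Counterexamples]\label{counter}\leavevmode
\begin{enumerate}
\item[(i)] For $\rho=0$ and for $\rho=\infty$ there is an ultimately convex $\varphi\in C^2$ satisfying Assumption F for which the convergence in Theorem~\ref{main} fails for some $\alpha$, whatever $A$ and $B_\alpha$ are.
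\item[(ii)] Let Assumptions F and R hold with $\rho<\infty$. Then the convergence fails for $\alpha=1$ and $B^*=B_1$, whatever $B_1$ is.
\end{enumerate}
\end{theorem}

We do not claim that Assumption R is the weakest possible repair. It holds for both examples in \cite{GS15} and for the usual lighter tails:
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Distribution&$\varphi(x)$&$g(\sigma)$&$\lim g$\\\hline
Weibull&$x^\gamma,\ \gamma>1$&$\gamma^{-1}\sigma^{1/\gamma}$&$\infty$\\
Double-exponential&$e^{x/\rho}$&$\rho$&$\rho$\\
Almost bounded&$\exp\{x^\gamma\},\ \gamma>1$&$\gamma^{-1}(\log\sigma)^{1/\gamma-1}$&$0$\\\hline
\end{tabular}
\end{center}
We have also corrected three slips in the arXiv text of \cite{GS15}. It has $\rho c\log c$ in Assumption F, and $2\pi$ for $2/\pi$ in $\phi_1$. It defines $\exp\{\varphi(h_{\alpha t})\}$ as the radius of the box, whereas its proof uses this number as the volume, as we do.

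\section{Stable limit laws}
We cut the box into independent blocks. The main step, Proposition~\ref{key}, shows that the quantiles of the growth rate of a block sum increase at the same speed as those of $\xi(0)$. This gives Pareto tails and the stable limit. The last three lemmas only bring the norming constants into the form stated in Theorem~\ref{main}.

Fix $\alpha$. Limits refer to $t\to\infty$, inequalities are claimed for large $t$, and $c,C$ are positive constants. Write $h=h_{\alpha t}$, $s=\varphi(h)$, $N=|Q_{L_\alpha(t)}|\asymp e^s$ and $u(x)=u(t,x)$. We realise the potential as $\xi(x)=\psi(\eta_x)$ with independent standard exponential variables $\eta_x$. Since $h$ is a maximiser,
\begin{equation}\label{h}
t\psi'(s)=1/\alpha,\qquad \PP(\xi(0)>h+y/t)\le e^{-s-\alpha y}\quad(y\ge0).
\end{equation}
Iterating Assumption R gives
\begin{equation}\label{g}
g(\sigma')\asymp g(\sigma)\quad\text{if }\sigma'\asymp\sigma\ \ (\rho=\infty),\quad\text{or if }\log\sigma'\asymp\log\sigma\ \ (\rho<\infty),
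\end{equation}
and $g(\sigma)\ge(\log\sigma)^{-C}$ in both cases. As $tg(s)=s/\alpha$, we have $t\le s(\log s)^C$, and $t=o(s)$ if $\rho=\infty$.

Let $R=\lceil(s+t)^2\rceil$ and $l=R^{2d+2}$. Write $u=v+w$, where $v(x)$ is the contribution of the paths that stay in $x+Q_R$. Pack $Q_{L_\alpha(t)}$ with a maximal regular array of $M$ disjoint cubes of side $l+2R$ and volume $n$. The concentric cubes of side $l$ are called \emph{blocks}, and $\mathcal C$ is the rest of the box. Then
\[
M\sim N/n,\qquad |\mathcal C|=O(NR/l),\qquad \log n=O(\log s),\qquad t^{-1}\log n=o(g(s)).
\]
The sums of $v$ over the blocks are independent copies of
\[
Y=e^{tF}=\sum_{x\in\Lambda}v(x),
\]
where $\Lambda$ is one block. The variable $F$ depends only on $\xi$ in $\Lambda^+=\Lambda+Q_R$, which has $n$ sites. It is strictly increasing in each of these values, so it has no atoms. Let $a(\sigma)$ be the largest number with $\PP(F>a(\sigma))=e^{-\sigma}$.

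\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(i)] The numbers $\mu_x=\partial F/\partial\xi(x)$ form a probability vector, and $F\le\sum_x\mu_x\xi(x)+t^{-1}\log n$.
\item[(ii)] For every $r\in\mathbb N$, some $D\subset\Lambda^+$ lying in a cube of side $r$ has $F\le\lambda_D(\xi)+2d\kappa/r+t^{-1}\log n$.
\item[(iii)] If $D$ lies in a cube of side $R$ and $\zeta\in(0,\infty)^D$, then $\lambda_D(\psi\circ\zeta)\le a(\sum_{x}\zeta_x)$. In particular,
\begin{equation}\label{lower}
a(\sigma)\ge\psi(\sigma j^{-d})-2d\kappa/j,\qquad j=1,\dots,R.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the Feynman--Kac formula, $F$ is convex in $\xi$ and its gradient is an averaged occupation measure. Apply the tangent inequality at $\xi$, and note that $Y\le n$ for the zero potential.

(ii) We have $Y\le n\exp\{t\lambda_{\Lambda^+}(\xi)\}$. Let $f$ be the normalised principal eigenfunction in $\Lambda^+$, and tile $\Z^d$ by cubes of side $r$ with a uniform random shift. Each edge is cut with probability $1/r$. Deleting the cut edges therefore lowers the quadratic form of $f$ on average by $\frac{2\kappa}r\sum_{\text{edges }xy}f(x)f(y)\le2d\kappa/r$. What remains is at most the largest eigenvalue of a tile. This is a crude form of a standard localisation bound, cf.\ \cite{BK01}.

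(iii) Translate $D$ into $\Lambda$. The paths that stay in $D$ give $F\ge\lambda_D(\xi)$, and $\eta\ge\zeta$ on $D$ has probability $\exp\{-\sum_x\zeta_x\}$. For \eqref{lower}, take a cube of side $j$, a constant $\zeta$ and a constant test function.
\end{proof}

\begin{proposition}\label{key}
Fix $K>1$ and $y>0$. Uniformly in $\sigma\in[s/K,K(s+t)]$,
\[
a(\sigma+y)-a(\sigma)\sim y\,\psi'(\sigma).
\]
\end{proposition}
\begin{proof}
Write $a=a(\sigma)$ and $g=g(\sigma)$. By \eqref{g}, $g\asymp g(s)$, so $t^{-1}\log n=o(g)$. Put
\[
m=\sqrt\sigma,\qquad S=\sum_{x\in\Lambda^+}(\eta_x-m)^+,\qquad k=\#\{x\in\Lambda^+:\eta_x>m\}.
\]
Let $\mathcal G$ be generated by the variables $\eta_x\wedge m$ and the ratios $(\eta_x-m)^+/S$. Given $\mathcal G$, the variable $S$ has the Gamma law with shape $k$, and $F$ is an increasing function of $S$ with
\begin{equation}\label{speed}
S\,\partial_SF=\sum_{x:\,\eta_x>m}\mu_x\,(1-m/\eta_x)\,g(\eta_x).
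\end{equation}

\emph{Step 1: uniformly on $\{F\ge a,\ S\le\sigma+2\sigma^{2/3}\}$, the sum \eqref{speed} is $(1+o(1))g$.}
On this set all $\eta_x$ are at most $\sigma^*=\sigma+3\sigma^{2/3}$, and $\psi(\sigma^*)=\psi(\sigma)+o(g)$. Lemma~\ref{basic}(i) and \eqref{lower} give
\begin{equation}\label{deficit}
\sum_x\mu_x\big[\psi(\sigma^*)-\psi(\eta_x)\big]\le\psi(\sigma)-\psi(\sigma j^{-d})+2d\kappa/j+o(g),
\end{equation}
where every bracket is nonnegative. Fix a small $\eps>0$.

If $\rho<\infty$, take $j=\lceil1/g\rceil$ and call $x$ \emph{low} if $\eta_x\le\sigma^{1-\eps}$. By \eqref{g}, $g(\cdot)\asymp g$ on $[m,\sigma^*]$. Hence the right side of \eqref{deficit} is $O(g\log\log\sigma)$, while the bracket of a low site is at least $c\eps g\log\sigma$.

If $\rho=\infty$, take $j=1$ and call $x$ \emph{low} if $\eta_x\le(1-\eps)\sigma$. The right side of \eqref{deficit} is $o(g)$. By concavity, the bracket of a low site is at least $\eps g$. If also $\eta_x>m$, it is at least $\psi((1+\eps)\eta_x)-\psi(\eta_x)\ge c\eps g(\eta_x)$.

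In both cases the low sites have total weight $o(1)$ and contribute $o(g)$ to \eqref{speed}. At the other sites $m/\eta_x\to0$, and by Assumption R the ratio $g(\eta_x)/g$ is as close to $1$ as we like if $\eps$ is small.

\emph{Step 2: $F\ge a$ implies $S\ge(1-o(1))\sigma$.}
Suppose that some configuration has $F\ge a$ and $S\le(1-\eps)\sigma$. Multiply all excesses $(\eta_x-m)^+$ by $1+\eps$. By Step 1, this raises $F$ by $(1+o(1))g\log(1+\eps)$. Apply Lemma~\ref{basic}(ii) to the new configuration with $r=\lceil\sigma^{1/(4d)}\rceil$, for which $1/r=o(g)$. We get a set $D$ with
\[
\lambda_D(\xi)>a\qquad\text{and}\qquad\sum_{x\in D}\eta_x\le(1-\eps^2)\sigma+mr^d<\sigma .
\]
This contradicts Lemma~\ref{basic}(iii).

\emph{Step 3: the Gamma tail.}
We have $\av{e^{(1-1/\sigma)S}}\le(1+\sigma e^{-m})^n\to1$ and $\PP(k\ge i)\le(ne^{-m})^i$. Hence
\begin{equation}\label{rare}
\PP(S>\sigma+\sigma^{2/3})+\PP(k>\sigma^{2/3})=o(e^{-\sigma}).
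\end{equation}
Write $\{F>a\}=\{S>S_a\}$ with a $\mathcal G$-measurable threshold $S_a\le\infty$, and let
\[
\mathcal E=\{S_a\le\sigma+\sigma^{2/3},\ k\le\sigma^{2/3}\}\in\mathcal G .
\]
By \eqref{rare}, $\PP(F>a,\,\mathcal E^c)=o(e^{-\sigma})$. On $\mathcal E$, Step 2 gives $S_a\sim\sigma$. Step 1 then gives $\partial_SF\sim g/\sigma=\psi'(\sigma)$ for $S\in[S_a,S_a+2y]$. So the threshold for the level $a+y\psi'(\sigma)$ is $S_a+y+o(1)$. Since $k=o(S_a)$, shifting the argument of the density $z^{k-1}e^{-z}/\Gamma(k)$ by $y+o(1)$ multiplies it by $e^{-y+o(1)}$, uniformly in $z\ge S_a$. Therefore
\[
\PP\big(F>a+y\psi'(\sigma)\big)=e^{-y+o(1)}\,\PP(F>a,\,\mathcal E)+o(e^{-\sigma})=e^{-\sigma-y+o(1)}.
\]
This holds for every $y>0$, and the claim follows by monotonicity.
\end{proof}

We now choose the normalisation. Put $\sigma_0=\log M=s-O(\log s)$ and $B=B_\alpha(t)=e^{ta(\sigma_0)}$, so that $\PP(Y>B)=1/M$.

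\begin{lemma}\label{tails}\leavevmode
\begin{enumerate}
\item[(i)] $M\,\PP(Y>yB)\to y^{-\alpha}$ for every $y>0$.
\item[(ii)] For each $\eps\in(0,\alpha)$, uniformly in $y>0$,
\[
M\,\PP(Y>yB)+NR^{-d}\,\PP(v(0)>yB)\le C\max\{y^{-\alpha-\eps},y^{-\alpha+\eps}\}.
\]
\item[(iii)] $\av{(w(0)/B)^p}\le N^{-4}$, where $p=1$ if $\alpha>1$ and $p=\alpha/2$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{h} and Assumption R, $t\psi'(\sigma)\to1/\alpha$ whenever $\sigma\sim s$. So Proposition~\ref{key} gives $ta(\sigma_0+y)-\log B\to y/\alpha$ for every real $y$, which is (i). Also, \eqref{lower} with $j=1$ gives
\begin{equation}\label{crude}
\log B\ge th-2d\kappa t-O(\log s).
\end{equation}

(ii) The bound is trivial if $y^{-\alpha-\eps}\ge N$, so we exclude this range. From $Y\le n\max_{\Lambda^+}e^{t\xi}$, \eqref{h} and \eqref{crude} we get $M\PP(Y>yB)\le e^{C(s+t)}y^{-\alpha}$. This suffices for $Y$ when $\log y\ge C(s+t)/\eps$. For the remaining $y$, add up Proposition~\ref{key} over unit steps from $\sigma_0$. As $\psi'$ is nonincreasing,
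\[
ta(\sigma_0-i)\le\log B-\frac{i}{\alpha+\eps/2},\qquad ta(\sigma_0+i)\le\log B+\frac i{\alpha-\eps},
\]
as long as the argument stays in $[s/K,K(s+t)]$. Take $i=\lceil(\alpha+\eps/2)\log(1/y)\rceil$ in the first bound if $y\le1$, and $i=\lfloor(\alpha-\eps)\log y\rfloor$ in the second if $y>1$. Both choices are allowed when $K$ is large. They give the bound for $Y$, and also $\PP(Y>yB)<1/2$.

The sum $Y$ contains $q\ge cn/R^d$ independent copies of $v(0)$. Hence $\PP(Y>yB)\ge\frac12\min\{1,q\,\PP(v(0)>yB)\}$, which gives the bound for $v(0)$.

(iii) A path that leaves $Q_R$ makes $j>R$ jumps, and the probability of exactly $j$ jumps is at most $e^{-j}$ for such $j$. So by \eqref{h} and \eqref{crude},
\[
\av{w(0)^p}\le\sum_{j>R}e^{-pj}|Q_j|\av{e^{pt\xi(0)}}\le e^{-pR/2+C(s+t)}B^p.\qedhere
\]
\end{proof}

\begin{proposition}\label{limit}
With $T=M\av{c_\alpha(Y/B)}+|\mathcal C|\av{c_\alpha(v(0)/B)}$, we have
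\[
B^{-1}\sum_{x\in Q_{L_\alpha(t)}}u(x)-T\Longrightarrow\mathcal F_\alpha .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{tails}(iii), the sum of $w/B$ over the box tends to $0$ in $L^p$. We use Lemma~\ref{tails}(ii) with $\eps$ so small that $\alpha+\eps<2$ and, unless $\alpha=1$, $\eps<|\alpha-1|$.

For the blocks, let $b=\av{c_\alpha(Y/B)}$. Then $b=O(M^{-1/(\alpha+\eps)})$, so $Mb^2\to0$. Lemma~\ref{tails}(i),(ii) and dominated convergence give
\[
M\av{e^{i\theta Y/B}-1-i\theta c_\alpha(Y/B)}\to\log\phi_\alpha(\theta).
\]
Hence $e^{-i\theta Mb}\av{e^{i\theta Y/B}}^M\to\phi_\alpha(\theta)$.

For the set $\mathcal C$, put $V=v(0)/B$. By Lemma~\ref{tails}(ii), the three numbers
\[
|\mathcal C|\,\PP(V>1),\qquad|\mathcal C|\av{c_1(V)^2},\qquad|\mathcal C|\av{|c_\alpha(V)-c_1(V)|}
\]
are $O(R^{d+1}/l)=O(R^{-d-1})$. Values of $v$ at distance more than $2R$ are independent, so $\sum_{x\in\mathcal C}c_1(v(x)/B)$ has variance $O(1/R)$. Thus $\sum_{x\in\mathcal C}v(x)/B-|\mathcal C|\av{c_\alpha(V)}\to0$ in probability.
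\end{proof}

It remains to identify $B$ and $T$. For $\rho=\infty$ we use the familiar fact that a single site dominates. Let $\bar v(\tau,x)$ be the solution in $\Lambda^+$ with zero boundary condition and initial value $1$. Then $v\le\bar v(t,\cdot)$ on $\Lambda$, and $\bar v(t,\cdot)\le u$. Let $z$ be the maximiser of $\xi$ in $\Lambda^+$, and put
\[
\mathcal O=\{Y>B\}\cap\{\eta_x\le2s/3\text{ for all }x\in\Lambda^+\setminus\{z\}\}.
\]
Note that $\PP(\{Y>B\}\setminus\mathcal O)\le n^2e^{-4s/3}=o(1/N)$.

\begin{lemma}\label{peak}
Let $\rho=\infty$. Uniformly on $\mathcal O$,
\[
\sum_{x\ne z}\big(\bar v(t,x)/\bar v(t,z)\big)^{1/2}\to0\qquad\text{and}\qquad\bar v(t,z)\le e^{t(\xi(z)-2d\kappa+o(1))}.
\]
\end{lemma}
\begin{proof}
By \eqref{crude}, $\xi(z)\ge t^{-1}\log(B/n)\ge h-o(g(s))$, while $\psi(2s/3)\le h-g(s)/3$. So $\xi(x)\le\xi(z)-2d\kappa-\beta$ for $x\ne z$, where $\beta=g(s)/4\to\infty$. Letting the walk wait at $z$ shows that $\bar v(\tau,z)\ge e^{(\xi(z)-2d\kappa)\tau'}\bar v(\tau-\tau',z)$ for $\tau'\le\tau$. Splitting paths at the hitting time $\tau_z$ of $z$ therefore gives
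\[
\bar v(\tau,x)/\bar v(\tau,z)\le\E_xe^{-\beta(\tau\wedge\tau_z)}\le e^{-\beta\tau}+(2d\kappa/\beta)^{|x-z|_1}.
\]
The first claim follows since $\beta t=s/(4\alpha)\gg\log n$. For the second, insert this bound into the equation for $\bar v$ at $z$ and integrate $\partial_\tau\log\bar v(\tau,z)$.
\end{proof}

\begin{lemma}\label{size}
We have $t^{-1}\log B=a(\sigma_0)=h-\chi+o(1)$.
\end{lemma}
\begin{proof}
Let $\rho<\infty$. Then $t^{-1}\log n\to0$, and $\psi(y\sigma_0)=h+\rho\log y+o(1)$ locally uniformly in $y>0$. Lemma~\ref{basic}(iii) with $\zeta=\sigma_0p$, for a fixed probability vector $p$, gives the lower bound. By \eqref{rare}, some configuration has $F\ge a(\sigma_0)$ and $S\le(1+o(1))\sigma_0$. Fix $r$ and take $D$ from Lemma~\ref{basic}(ii). Since $\sum_{x\in D}\eta_x\le(1+o(1))\sigma_0$, there is a probability vector $p\ge c(r)>0$ on $D$ with $\eta_x\le(1+1/r)\sigma_0p_x$. Hence $a(\sigma_0)\le h-\chi+(\rho+2d\kappa)/r+o(1)$, and $r$ is arbitrary.

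Let $\rho=\infty$. We have $F\ge\max_\Lambda\xi-2d\kappa$, and $\PP(\max_\Lambda\eta>s-C)>1/M$ for large $C$. So $a(\sigma_0)\ge\psi(s-C)-2d\kappa=h-2d\kappa-o(1)$. Conversely, Lemma~\ref{peak} gives $\xi(z)\ge a(\sigma_0)+2d\kappa-o(1)$ on $\mathcal O$. Since $\PP(\mathcal O)\ge cne^{-s}$, a union bound and \eqref{h} show that this level is at most $h+o(1)$.
\end{proof}

For $\alpha=1$ we must compare truncation of blocks, as used in \cite{KKY26}, with truncation of single sites. Put
\[
f(b)=\frac NB\av{u(0)\one_{u(0)\le b}},\qquad E=\frac MB\Big\langle\one_{Y>B}\sum_{x\in\Lambda}v(x)\one_{u(x)\le B}\Big\rangle\ge0 .
\]
By Lemma~\ref{tails}(iii), the event $\mathcal W=\{\sum_{x\in\Lambda^+}w(x)\le B/N\}$ has $\PP(\mathcal W^c)\le N^{-3}$. By Lemma~\ref{tails}(ii),(iii), $\PP(u(0)>B)=O(R^d/N)$.

\begin{lemma}\label{one}
Let $\alpha=1$. Then $f(B/n^2)\le T+o(1)$ and $f(B)=T+E+o(1)$. If $\rho=\infty$, then $E\to0$.
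\end{lemma}
\begin{proof}
For $b\le B$, Lemma~\ref{tails}(iii) gives $f(b)=\frac NB\av{v(0)\one_{u(0)\le b}}+o(1)$. The first claim now follows from $\sum_{x\in\Lambda}v(x)\one_{u(x)\le B/n^2}\le Y\one_{Y\le B}+(B/n)\one_{Y>B}$. Moreover,
\[
|f(B)-T-E|\le M\,\PP(Y\le B<\max\nolimits_\Lambda u)+|\mathcal C|\,\PP(u(0)>B)+o(1).
\]
On $\mathcal W$ the first event forces $B-B/N<Y\le B$. So the right side vanishes by Lemma~\ref{tails}(i).

Let $\rho=\infty$. The sum in $E$ is at most $nB$, so we may restrict to $\mathcal O\cap\mathcal W$. By Lemma~\ref{peak}, the term $x=z$ is present only if $B<Y\le(1+o(1))B$. It therefore contributes $o(1)$. The other terms add up to at most
\[
\sum_{x\ne z}\big(B\bar v(t,x)\big)^{1/2}=o(1)\big(B\bar v(t,z)\big)^{1/2}\le o(1)(BY^+)^{1/2},\qquad Y^+=\sum_{x\in\Lambda^+}v(x)\ge Y .
\]
As $2^d$ translates of $\Lambda$ cover $\Lambda^+$, we have $\PP(Y^+>y)\le2^d\PP(Y>2^{-d}y)$. Lemma~\ref{tails}(ii) then gives $M\av{(Y^+/B)^{1/2}\one_{Y^+>B}}=O(1)$.
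\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{limit} and Lemma~\ref{size}, it is enough to check that $NA(t)/B=T+o(1)$. For $\alpha<1$ both sides vanish. For $\alpha>1$ we have $T=N\av{v(0)}/B$, and Lemma~\ref{tails}(iii) applies. For $\alpha=1$ and $\rho=\infty$ use Lemma~\ref{one}. Finally let $\alpha=1$ and $\rho<\infty$. Since $u(0)$ has no atoms, $f$ is continuous. So Lemma~\ref{one} yields $B^*\in[B/n^2,B]$ with $f(B^*)=T+o(1)$, and $\log n=o(t)$.
\end{proof}

\section{Counterexamples}
\begin{proof}[Proof of Theorem~\ref{counter}]
(i) Start from the function $\sigma^{-1/2}$ (for $\rho=\infty$) or $1/(\sigma\log\sigma)$ (for $\rho=0$), and round it down to a power of $2$. Replace the jump from $2^{-j}$ to $2^{-j-1}$ by a smooth decrease on a short adjacent interval $J_j$. Take the result as $\psi'(\sigma)$ for large $\sigma$. Then $\psi$ is unbounded, $\varphi$ is ultimately smooth and convex, all exponential moments are finite, and $g\to\rho$. So Assumption F holds.

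Let $L_\alpha(t)=\exp\{\varphi(h_{\alpha t})/d\}$, and choose $J_j$ so that $\lfloor e^{\sigma/d}\rfloor$ is constant on it. At time $t=2^j$, the equation $\psi'(s)=1/(\alpha t)$ puts $s$ in $J_j$ for every $\alpha\in(1,2)$. Along these times the box is therefore the same for all $\alpha\in(1,2)$. By the convergence of types theorem, the sum over it can be normalised to converge to $\mathcal F_\alpha$ for at most one of them. The same construction works for the radius $\exp\{\varphi(h_{\alpha t})\}$.

(ii) Suppose the convergence holds with $B^*=B_1=B'$. Proposition~\ref{limit} and convergence of types give $B'\sim B$. Lemma~\ref{tails} and its consequences remain valid with $B'$ in place of $B$, so we may assume $B'=B$. Convergence of types and Lemma~\ref{one} then force $E\to0$. We show that this is false.

Fix $\delta\in(0,1)$ with $3\kappa\delta<2d\kappa-\chi$. The event $\{B<Y\le(1+\delta)B\}$ has probability at least $c/M$. After discarding probability $o(1/M)$, we may assume that $\mathcal W$ holds, that $\max_{\Lambda^+}\eta\le s+\log s$, and that $u\le B$ at all sites of $\Lambda$ within distance $R$ of its complement. If $u\le B$ on all of $\Lambda$ for every such configuration, then $E\ge c-o(1)$.

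So suppose that $u(x)>B$ for some $x\in\Lambda$. Then $x+Q_R\subset\Lambda$. Let $H$ be $\kappa\Delta+\xi$ in $x+Q_R$ with zero boundary condition, and let $U=e^{tH}1$. We have $\|U\|_2\ge v(x)\ge(1-o(1))B$ and $\|U\|_1\le(1+\delta+o(1))B$. Convexity of $\tau\mapsto\log\|e^{\tau H}1\|_2^2$ and Lemma~\ref{size} give
\[
h-\chi-o(1)\le\frac1{2t}\log\frac{\|U\|_2^2}n\le\frac{(U,HU)}{\|U\|_2^2}\le\max_{\Lambda^+}\xi-2d\kappa+\kappa\Big(\frac{\|U\|_1^2}{\|U\|_2^2}-1\Big).
\]
The right side is at most $h-2d\kappa+3\kappa\delta+o(1)$, which contradicts the choice of $\delta$.
\end{proof}

\end{document}
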